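\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\def\k{\Bbbk}
\def\SG{\mathfrak S}
\def\E{\mathcal E}
\def\std{\mathrm{std}}
\def\Des{\mathsf{Des}}
\def\Pk{\mathsf{Pk}}
\def\Val{\mathsf{Val}}
\def\triv{\mathsf{triv}}
\def\IPeak{\mathring{\mathcal P}}
\def\sS{\mathsf S}
\def\sR{\mathsf R}
\def\sL{\mathsf L}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\ov}{\mathbin{\#}}

\begin{document}

\title[Coloured peak algebras and Hopf relations]{Coloured peak algebras and the classification of Hopf relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite abelian group $G$, Bergeron and Hohlweg proved that the coloured peak classes of $G_n=G\wr\SG_n$ span a subalgebra of each $\k G_n$ and a Hopf subalgebra of $\bigoplus_n\k G_n$. For every finite group $G$, we determine all colour-preserving equivalence relations with these two properties. There are exactly $3s(G)+2$ of them, where $s(G)$ is the number of subgroups of $G$. The main step concerns ordinary permutations: a Hopf subalgebra of the Malvenuto--Reutenauer algebra spanned by the class sums of an equivalence relation either contains the descent algebra, or comes from the peak, valley or trivial relation. We deduce Tang's conjecture on shuffle- and substring-compatible statistics, together with a coloured version.
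\end{abstract}

\maketitle

\section*{Introduction}

Many algebras in combinatorics are obtained by summing permutations over the classes of an equivalence relation. Solomon's descent algebra $\Sigma$ \cite{solomon} and Nyman's peak algebra $\IPeak$ \cite{nyman} are the basic examples. They have two structures at once. Each homogeneous component is closed under the product of $\k\SG_n$, and the direct sum is a Hopf subalgebra of the Malvenuto--Reutenauer algebra $\k[\SG]$ \cite{malvenuto,bht}. We call a relation \emph{multiplicative} when it has the first property and \emph{Hopf} when it has the second.

The same notions make sense for the wreath products $G_n=G\wr\SG_n$. The descent algebra becomes the Mantaci--Reutenauer algebra $\Sigma(G)$ \cite{mantaci,baumann,hsiao}. Bergeron and Hohlweg \cite{BH} studied relations on the groups $G_n$ whose classes are left-connected, and which therefore preserve the sequence of colours. Their main theorems \cite[\S2.7 and \S4.1]{BH} say that the coloured peak relation is multiplicative and Hopf when $G$ is abelian. Hsiao and Petersen \cite{HP} later developed the Hopf algebra of coloured peak functions by means of coloured posets. These works construct examples. Our aim is to give the complete list.

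For ordinary permutations, the closest earlier work is that of Tang \cite{tang}. He conjectured that the descent set, the peak set and the valley set are the only non-trivial statistics which are substring-compatible and shuffle-compatible in the sense of Gessel and Zhuang \cite{GZ}. He showed that a further example would be trivial on permutations of length at most $6$, and that the first length in which it is non-trivial would be a prime power. Such statistics give Hopf relations, but Hopf relations (his \emph{weakly bicompatible} statistics) are far more numerous; see for instance \cite{hnt,nrt}.

Section~\ref{se:words} translates the Hopf conditions into the language of words. In Section~\ref{se:sym} we prove our first main theorem (Theorem~\ref{th:hopf}): apart from the trivial, peak and valley relations, every Hopf relation on the symmetric groups refines the descent relation. It follows that there are only five multiplicative Hopf relations on the symmetric groups. Section~\ref{se:col} contains the second main theorem (Theorem~\ref{th:main}), which lists the colour-preserving multiplicative Hopf relations for every finite group $G$, abelian or not. Besides two extreme cases, there is one descent algebra, one peak algebra and one valley algebra for each subgroup $H$ of $G$. The coloured peak algebra of \cite{BH} is the peak algebra of $H=G$. In Section~\ref{se:appl} we prove Tang's conjecture and its coloured analogue. We also show that the sufficient conditions of \cite{BH} for a relation on the symmetric groups to be Hopf are necessary, with exactly two exceptions.

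\section{Words and Hopf relations}\label{se:words}

\subsection{Coloured words}

Let $\k$ be a field of characteristic $0$ and $G$ a finite group with identity $\varepsilon$. A \emph{word} is a sequence $w=w_1\cdots w_n$ of distinct rational numbers, each carrying a colour in $G$. We write $a^g$ for the number $a$ with colour $g$, and $|w|=n$. Letters are compared by value only, and $u<v$ means that every letter of $u$ is smaller than every letter of $v$. The symbols $\top$ and $\bot$ denote a new letter which is larger, respectively smaller, than all the others. The sum of all shuffles of two words without common values is $u\sh v$.

The elements of $G_n$ are the words on the values $1,\dots,n$, and $\std(w)\in G_n$ is the standardization of $w$. If $\tau\in\SG_n$ is coloured by $\mathbf h=(h_1,\dots,h_n)$, the $i$-th letter of the product $w\tau^{\mathbf h}$ is $w_{\tau(i)}$ with its colour multiplied on the right by $h_i$. We write $1_n$ for the identity permutation and $\tau^g$ for $\tau$ with all letters coloured $g$.

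We regard $X\in\k G_n$ as a function on words of length $n$: the value $X(w)$ is the coefficient of $\std(w)$ in $X$. This is extended linearly to sums of words. The Hopf structure of $\k[\mathsf G]=\bigoplus_n\k G_n$ \cite{malvenuto,baumann} uses $G$ only as a set, and it reads
\begin{equation}\label{eq:hopf}
(X*Y)(uv)=X(u)Y(v),\qquad (\Delta X)(u\otimes v)=X(u\sh v)\quad\text{for }u<v.
\end{equation}
Juxtaposition of elements of $\k G_n$ denotes the product of the group algebra. With $x_{p,q}=1_p*1_q$, and $X,Y$ of degrees $p,q$, we have $X*Y=x_{p,q}(X\times Y)$. For $F\in\k G_{p+q}$ and every word $uv$ with $|u|=p$ and $|v|=q$,
\begin{equation}\label{eq:right}
(Fx_{p,q})(uv)=F(u\sh v).
\end{equation}

\subsection{Hopf relations}

A \emph{relation} $\sim$ is an equivalence relation on each $G_n$, extended to words by standardization. Its class sums span the space $\E=\bigoplus_n\E_n$ of functions that are constant on classes. This space is closed under the pointwise product of functions. By \eqref{eq:hopf}, $\E$ is a Hopf subalgebra if and only if the following two conditions hold.
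\begin{itemize}
\item[(IP)] If $uv\sim u'v'$ and $|u|=|u'|$, then $u\sim u'$ and $v\sim v'$.
\item[(SP)] If $u\sim u'$, $v\sim v'$, $u<v$ and $u'<v'$, then $X(u\sh v)=X(u'\sh v')$ for all $X\in\E$.
\end{itemize}
We then say that $\sim$ is \emph{Hopf}. The first condition is the induction property of \cite{BH}. Their restriction property is the following termwise form of (SP).
\begin{itemize}
\item[(RP)] Under the hypotheses of (SP), corresponding terms of $u\sh v$ and $u'\sh v'$ are equivalent.
\end{itemize}
Reversal of words, and complementation (reversing the order of the values), send Hopf relations to Hopf relations. A relation is \emph{multiplicative} if each $\E_n$ is closed under the product of $\k G_n$. It is \emph{colour-preserving} if equivalent words have the same sequence of colours.

\subsection{Descents, peaks and valleys}

From here to the end of Section~\ref{se:sym}, the group $G$ is trivial. A position $i$ of $w$ is a descent if $w_i>w_{i+1}$, a peak if $w_{i-1}<w_i>w_{i+1}$, and a valley if $w_{i-1}>w_i<w_{i+1}$. Let $\Des$, $\Pk$ and $\Val$ be the relations of having the same set of descents, peaks and valleys. Let $\triv$ be the relation with one class in each degree. All four are Hopf \cite{malvenuto,bht}. The algebras of $\Des$ and $\Pk$ are $\Sigma$ and $\IPeak$.

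An \emph{exchange} swaps two letters that are consecutive in value. It is \emph{distant} if their positions are not adjacent. We use the following facts of Atkinson \cite{atkinson} and Schocker \cite{schocker}, recalled in \cite[\S1]{BH}. The relation $\Des$ is generated by the distant exchanges. The relation $\Pk$ is generated by these together with the exchange of the two smallest letters.

\begin{lem}\label{le:insert}
For a word $u$ and a new letter $a$, the terms of $u\sh a$ have distinct descent sets. Consequently, every Hopf relation that refines $\Des$ satisfies \textup{(RP)}.
\end{lem}

\begin{proof}
If two terms had the same descent set, so would $au_p\cdots u_q$ and $u_p\cdots u_qa$ for some $p\le q$. This forces $a<u_p<\dots<u_q<a$ or the opposite chain, which is absurd.

Now let $u\sim u'$ for a Hopf relation refining $\Des$. Corresponding terms of $u\sh\top$ and $u'\sh\top$ have the same descent set, so (SP) and the first assertion show that they are equivalent. The same holds for $\bot$. Inserting letters one at a time gives (RP).
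\end{proof}

\begin{lem}\label{le:last}
Let $\sim$ be Hopf. Suppose that, for each non-empty word $v$, the class of $vz$ depends only on whether $z$ is larger than the last letter of $v$. Then $\E\subseteq\Sigma$. If moreover $u12\sim u21$ whenever $1,2$ are the two smallest letters, then $\E\subseteq\IPeak$.
\end{lem}

\begin{proof}
The \emph{depth} of an exchange is the number of letters to the right of both exchanged letters. We show by induction on the depth $s$ that distant exchanges preserve classes. The case $s=0$ is the hypothesis. For $s>0$, write the two words as $uv$ and $u'v$ with $|v|=s$. Then $u\sim u'$.

By symmetry, assume that $v_1$ is larger than the last letter of $u$, hence also than that of $u'$. Unless $u<v$, some letter of $v$ is immediately below a letter of $u$ in value. Exchanging these two letters is a distant exchange of depth less than $s$. It changes neither $\std(u)$, nor $\std(v)$, nor the assumed inequality. Repeating this in both words, we may assume $u<v$ and $u'<v$. By (SP), $X(u\sh v)=X(u'\sh v)$ for $X\in\E$. Corresponding terms other than $uv$ and $u'v$ differ by a distant exchange of depth less than $s$. Hence $X(uv)=X(u'v)$, and $\E\subseteq\Sigma$.

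For the second assertion we prove $u12v\sim u21v$ by induction on $|v|$. As $\E\subseteq\Sigma$, we may assume $u12<v$. In the identity $X(u12\sh v)=X(u21\sh v)$, the terms in which $1$ and $2$ are separated agree because $\E\subseteq\Sigma$. Those in which $1$ and $2$ are adjacent and followed by fewer than $|v|$ letters agree by induction. This leaves $X(u12v)=X(u21v)$.
\end{proof}

\section{Hopf relations on the symmetric groups}\label{se:sym}

\begin{thm}\label{th:hopf}
A Hopf relation on the symmetric groups either refines $\Des$ or is one of $\triv$, $\Pk$, $\Val$.
\end{thm}

The proof occupies the next three subsections. The idea is to apply (SP) to the pointwise product of two functions that share one letter.

\subsection{The overlap product}

Let $e_m\in\k\SG_m$ be the constant function $1$. For $X\in\k\SG_m$ and $Y\in\k\SG_{m'}$ with $m,m'\ge1$, put
$$
(X\ov Y)(w)=X(w_1\cdots w_m)\,Y(w_m\cdots w_{m+m'-1}).
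$$
This is the associative $\#$ product studied by Aval, Novelli and Thibon \cite{ant}. It is the pointwise product of $X*e_{m'-1}$ and $e_{m-1}*Y$, so the space $\E$ of a Hopf relation is closed under it. Also
$$X*Y=(X*e_1)\ov Y=X\ov(e_1*Y).$$
Two total orders that agree on the intersection of their domains extend to a total order on the union. In particular, $\#$ has no zero divisors. The next lemma reflects the freeness of this product \cite{ant}; we include a direct proof.

\begin{lem}\label{le:cancel}
If $A\ov B=A'\ov B'\ne0$ and $\deg A\le\deg A'$, then $A'=A\ov\kappa$ and $B=\kappa\ov B'$ for some $\kappa$. When the degrees are equal, $\kappa$ is a scalar.
\end{lem}

\begin{proof}
Let $a=\deg A$ and $a'=\deg A'$, and fix $p$ with $A(p)\neq0$. For each $\pi\in\SG_{a'-a+1}$, choose $P_\pi\in\SG_{a'}$ whose first $a$ letters are ordered as $p$ and whose last $a'-a+1$ letters are ordered as $\pi$. Set $\kappa(\pi)=A'(P_\pi)/A(p)$. Given a word $Q$ of length $\deg B$ that begins with the pattern $\pi$, there is a word beginning with the pattern $P_\pi$ and ending with the pattern $Q$, these overlapping along $\pi$. Evaluating the hypothesis on it gives $B(Q)=(\kappa\ov B')(Q)$. Cancelling $B'$ then gives $A'=A\ov\kappa$.
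\end{proof}

The dependence of $X$ on its last and first letters is measured by
$$
\partial X(vz)=X(vz)-X(v\top),\qquad \partial'X(xv)=X(xv)-X(\top v).
$$

\begin{lem}\label{le:ends}
Let $X\in\k\SG_m$ be non-constant. If $X(u\sh\top)$ or $X(u\sh\bot)$ is independent of $u$, then $\partial X\ne0$ and $\partial'X\neq0$.
\end{lem}

\begin{proof}
By symmetry we treat $\top$ and $\partial$. Write $X=X_0*e_{m-j}$ with $j$ minimal, so that $j\geq2$. If $\partial X=0$, then $j<m$ and
$$X(u\sh\top)=X_0(u_1\cdots u_{j-1}\sh\top)+(m-j)X_0(u_1\cdots u_j).$$
Thus $X_0$ does not depend on its last letter, contrary to the choice of $j$.
\end{proof}

\subsection{Inserting large letters}

Let $\sim$ be a Hopf relation other than $\triv$, and let $n$ be the least degree with more than one class. If $n=2$, then $\sim$ refines $\Des$ by (IP). So we assume $n\ge3$ and fix a non-constant $f\in\E_n$ with values in $\{0,1\}$. By (SP), the sum $f(\alpha\sh\beta)$ depends only on the lengths when $\alpha<\beta$ are non-empty. Lemma~\ref{le:ends} gives $\partial f\neq0$ and $\partial'f\ne0$.

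For $X\in\k\SG_m$ and a word $\beta$ of length $j\le m$, define $\sS_\beta X\in\k\SG_{m-j}$ by
$$\sS_\beta X(\alpha)=X(\alpha\sh\beta),\qquad\text{where $\alpha$ is placed below $\beta$.}$$
Define $\sR_\beta X$ and $\sL_\beta X$ in the same way, keeping only the shuffles whose last letter, respectively first letter, comes from $\beta$. Both vanish if $\beta$ is empty. (This is the usual dendriform splitting of the shuffle; compare \cite{foissy}.) Note that $\partial X=X-\sR_1X*e_1$ and $\partial'X=X-e_1*\sL_1X$.

Suppose that $K=|\beta|$ is less than both $m=\deg X$ and $\deg Y$. Write $\beta_{\le j}$, $\beta_{>j}$, $\beta_{\ge j}$ for prefixes and suffixes of $\beta$. Then
\begin{equation}\label{eq:leibniz}
\begin{aligned}
\sS_\beta(X\ov Y)={}&\sum_{j=0}^K(\sS_{\beta_{\le j}}-\sR_{\beta_{\le j}})X\ov(\sS_{\beta_{>j}}-\sL_{\beta_{>j}})Y\\
&+\sum_{j=1}^K\sR_{\beta_{\le j}}X*\sL_{\beta_{\ge j}}Y.
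\end{aligned}
\end{equation}
Indeed, the first sum counts the shuffles whose $m$-th letter comes from $\alpha$ and is preceded by $j$ letters of $\beta$. The second counts those whose $m$-th letter is $\beta_j$.

For $X\in\E$ and $|\beta|<n$, (SP) shows that $\sS_\beta X$ depends on $\beta$ only through its length. Let $k$ be the least integer such that, for some $X\in\E$, one of $\sR_\beta X$, $\sL_\beta X$ varies with $\beta\in\SG_k$. Let $k'$ be defined likewise with $\beta$ placed below $\alpha$. Then $2\le k,k'\le n$, and complementation interchanges $k$ and $k'$. Each shuffle ends, and begins, with a letter of exactly one of the two words. Subtracting from $f(\alpha\sh\beta)$, we get:
\begin{equation}\label{eq:const}
\text{if }n-k'<|\beta|<n,\text{ then $\sR_\beta f$ and $\sL_\beta f$ are constant functions.}
\end{equation}

\begin{lem}\label{le:kappa}
Suppose $k<n$. There are non-zero elements $\kappa\in\k\SG_{k+1}$, $\lambda,\mu\in\k\SG_{n-k}$ and $\phi\in\k\SG_k$ with the following properties.
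\begin{enumerate}
\item[(i)] $\partial f=\lambda\ov\kappa$ and $\partial'f=\kappa\ov\mu$. For every $X\in\E$ of degree at least $n$, there is $\lambda_X$ with $\partial X=\lambda_X\ov\kappa$.
\item[(ii)] $\kappa$ vanishes on words whose first or last letter is the largest.
\item[(iii)] $\sR_\beta f-\phi(\beta)\lambda$ and $\sL_\beta f+\phi(\beta)\mu$ are independent of $\beta\in\SG_k$.
\item[(iv)] $\partial\phi\ne0$ and $\partial'\phi\ne0$.
\item[(v)] If $n<k+k'$, then $\lambda$ and $\mu$ are constant functions.
\item[(vi)] If $\kappa$ is a multiple of $12\ov21=132+231$, then $\E\subseteq\IPeak$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $X,Y\in\E$ of degree at least $n$, and $K=k$ in \eqref{eq:leibniz}. The left side is independent of $\beta$. On the right, only the first and last terms of each sum can depend on $\beta$. Collecting them shows that
\begin{equation}\label{eq:first}
\sR_\beta X\ov\partial'Y+\partial X\ov\sL_\beta Y\quad\text{is independent of }\beta\in\SG_k.
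\end{equation}
Choose $\beta^0,\beta^1\in\SG_k$ such that
$$\lambda_X=\sR_{\beta^1}X-\sR_{\beta^0}X,\qquad \mu_X=\sL_{\beta^0}X-\sL_{\beta^1}X$$
are not both zero for some $X\in\E$. This $X$ is non-constant, so it has degree at least $n$. By \eqref{eq:first}, $\lambda_X\ov\partial'Y=\partial X\ov\mu_Y$ for all $X,Y$ as above. Taking $f$ for one of the two functions, and then for both, shows that $\lambda=\lambda_f$ and $\mu=\mu_f$ are non-zero.

Lemma~\ref{le:cancel} applied to $\lambda\ov\partial'f=\partial f\ov\mu$ produces $\kappa$. Taking $Y=f$ and cancelling $\mu$ completes (i). Assertion (ii) follows from $\partial f(v\top)=0=\partial'f(\top v)$. Assertion (v) follows from \eqref{eq:const}.

For any $\beta\in\SG_k$, \eqref{eq:first} gives
$$(\sR_\beta f-\sR_{\beta^0}f)\ov\kappa\ov\mu=\lambda\ov\kappa\ov(\sL_{\beta^0}f-\sL_\beta f).$$
By Lemma~\ref{le:cancel}, the two brackets are $\phi(\beta)\lambda$ and $\phi(\beta)\mu$ for a scalar $\phi(\beta)$. This proves (iii), and $\phi$ is non-constant. Next let $\alpha<b<\gamma$, where $b$ is a letter and $|\gamma|=k-1$. Sorting shuffles by their last letter, we find
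$$\sum_{\beta\in b\sh\gamma}\sR_\beta f(\alpha)=\sR_\gamma f(\alpha\sh b)+(\sS_\gamma-\sR_\gamma)f(\alpha b).$$
The right side does not depend on $\gamma$. Hence neither does $\phi(\bot\sh\gamma)$, and Lemma~\ref{le:ends} gives (iv).

Finally, in case (vi), the first hypothesis of Lemma~\ref{le:last} holds by (i). So does the second, since $\kappa$ vanishes on the last three letters of $u12$ and $u21$, and hence $X(u12)=X(u1\top)=X(u2\top)=X(u21)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:hopf}}

After complementing if necessary, we assume $k\le k'$. We must show that $\sim$ is $\Pk$. This will follow from the next three lemmas.

\begin{lem}\label{le:peak}
If $k'=n$, then $\sim$ is $\Pk$.
\end{lem}

\begin{proof}
By \eqref{eq:const}, $f(v\top)$ is independent of $v$. Replacing $f$ by $e_n-f$ if necessary, we assume that it is $0$. Then $\sR_\beta f=0$ when $\beta$ ends with its largest letter, and hence for every $\beta$ of length less than $k$. Since $f$ has values in $\{0,1\}$,
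\begin{equation}\label{eq:zero}
f(w)=0\quad\text{if $w_n$ is one of the $k-1$ largest letters of $w$.}
\end{equation}
If $k=n$, the complementary argument shows that $f$ is also constant on the permutations with $w_n\ne n$. As $n\ge3$, this gives $f=0$, a contradiction.

So $k<n$, and $f=\partial f=\lambda\ov\kappa$ with $\lambda$ constant. Since $\partial'f\ne0$, the degree of $\lambda$ is $1$. Thus $n=k+1$ and $f$ is a multiple of $\kappa$. Now $f(\top v)=0$, so \eqref{eq:zero} holds for $w_1$ too. Therefore $f$ is supported on the permutations with $\{w_1,w_n\}=\{1,2\}$.

On the other hand, $f(u\sh\top)$ is a non-zero constant. So every $u\in\SG_{n-1}$ has $1$ and $2$ as its end letters. This forces $n=3$ and $f=132+231$. Lemma~\ref{le:kappa}(vi) gives $\E\subseteq\IPeak$. Since $f\in\E$, (IP) gives the opposite inclusion.
\end{proof}

\begin{lem}\label{le:short}
We have $n<2k$.
\end{lem}

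\begin{proof}
Suppose that $K=2k-1<n$. By Lemma~\ref{le:kappa}(iv), we can choose a word $\gamma$ of length $K-2$ and letters $x,x',z,z'$ such that
$$\phi(x\gamma_{\le k-1})\ne\phi(x'\gamma_{\le k-1}),\qquad \phi(\gamma_{\ge k-1}z)\ne\phi(\gamma_{\ge k-1}z').$$
For a function $h$ of $\beta\in\SG_K$, let $\eta(h)$ be
$$h(x\gamma z)-h(x'\gamma z)-h(x\gamma z')+h(x'\gamma z'),$$
rescaled so that $\eta(\phi\ov\phi)=1$. Then $\eta$ kills every function of a proper prefix of $\beta$, and every function of a proper suffix.

Apply $\eta$ to \eqref{eq:leibniz} with $X=Y=f$. The left side gives $0$. A factor involving fewer than $k$ letters of $\beta$ is independent of $\beta$. So the only surviving terms are $j=0,K$ in the first sum and $j=1,k,K$ in the second. By Lemma~\ref{le:kappa}(iii), the term $j=k$ gives $-\lambda*\mu$. Put $a=-\eta(\sR_\beta f)$ and $b=-\eta(\sL_\beta f)$, both of degree $n-K$. We obtain $\lambda*\mu=a\ov\partial'f+\partial f\ov b$, that is,
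$$
(\lambda*e_1-a\ov\kappa)\ov\mu=\lambda\ov(\kappa\ov b).
$$
The first bracket takes the value $\lambda(v)$ at $v\top$, so it is non-zero. By Lemma~\ref{le:cancel} there is $\ell\in\k\SG_2$ with
$$\lambda*e_1-a\ov\kappa=\lambda\ov\ell,\qquad \kappa\ov b=\ell\ov\mu.$$
Evaluating the first equation at $v\top$ gives $\ell(12)=1$. Evaluating the second at $\top v$ gives $\ell(21)=0$. Hence $a\ov\kappa=\lambda\ov21$, and Lemma~\ref{le:cancel} yields
$$\kappa=\kappa_1\ov21,\qquad\lambda=a\ov\kappa_1$$
for some $\kappa_1\in\k\SG_k$. Lemmas~\ref{le:kappa}(i) and~\ref{le:last} now give $\E\subseteq\Sigma$.

Since $\partial f\ne0$, the function $f$ distinguishes two descent sets that differ only in the element $n-1$. They are realized by words $uxy$ and $uyx$. Here $x<y$ can be taken to be the two largest letters if $n-2$ is not a descent, and the two smallest otherwise. In the first case,
\begin{equation}\label{eq:two}
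(\sR_{21}f-\sR_{12}f)(u)=f(uyx)-f(uxy)\qquad(u<x<y),
\end{equation}
because the other terms cancel in pairs by distant exchanges. So $k=2$. In the second case we get $k'=2$ in the same way, and again $k=2$ because $k\le k'$.

As $\kappa(321)=0$, the element $\kappa_1$ is a multiple of $12$. Thus $\E\subseteq\IPeak$ by Lemma~\ref{le:kappa}(vi). Now $\lambda$ is a multiple of the function \eqref{eq:two}, so $\lambda(u)$ depends only on the peak set of $u$. But $\lambda=a\ov\kappa_1$ vanishes on words that end with a descent. Every peak class of degree $n-2\ge2$ contains such a word. Hence $\lambda=0$, a contradiction.
\end{proof}

\begin{lem}
We have $k'=n$.
\end{lem}

\begin{proof}
Suppose $k\le k'<n$. Lemma~\ref{le:kappa} applies to $\sim$ and to its complement, and $n<k+k'$ by Lemma~\ref{le:short}. So $\lambda$ and $\mu$ are constant, and we identify them with non-zero scalars. From the complement we get a non-zero $\kappa'\in\k\SG_{k'+1}$ that vanishes when its first or last letter is the smallest. Up to non-zero scalars, $f(vz)-f(v\bot)$ is $\kappa'$ evaluated on the last $k'+1$ letters, and $f(xv)-f(\bot v)$ is $\kappa'$ evaluated on the first $k'+1$ letters.

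But $f(vz)-f(v\bot)=\partial f(vz)-\partial f(v\bot)$ involves only the last $k+1$ letters. If $k'>k$, then $\kappa'$ is independent of its first letter, and hence zero. So $k'=k$, and there are non-zero scalars $c,c'$ with
$$
\kappa'(x\gamma z)=c\big(\kappa(x\gamma z)-\kappa(x\gamma\bot)\big)=c'\big(\kappa(x\gamma z)-\kappa(\bot\gamma z)\big).
$$
Taking first $z$ and then $x$ to be the largest letter, we see that $\kappa$ also vanishes when its last or first letter is the smallest.

Put $d=n-k-1$, so that $\partial f=\lambda\,e_d*\kappa$. For $1\le j=|\beta|\le k$ we have
$$
\sR_\beta f-\sR_{\beta_{<j}\top}f=\sR_\beta(\partial f)=\lambda\sum_{i=0}^{\min(d,j-1)}\binom di\,e_{d-i}*\sR_{\beta_{>i}}\kappa.
$$
The left side is $0$ for $j<k$, and is the constant $\lambda\,\partial\phi(\beta)$ for $j=k$. By induction on $j$, we get $\sR_\beta\kappa=0$ for $j<k$, and $\sR_\beta\kappa=\partial\phi(\beta)$ for $j=k$. The mirror argument gives $\sL_\beta\kappa=-\partial'\phi(\beta)$ for $j=k$. Since $\kappa(\beta\bot)=\kappa(\bot\beta)=0$, both $\sR_\beta\kappa$ and $\sL_\beta\kappa$ equal $\kappa(\bot\sh\beta)$. Therefore $\partial\phi=-\partial'\phi$.

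In particular, both $\partial\phi$ and $\partial'\phi$ vanish on words that begin or end with their largest letter. For $x\gamma z$ of length $k$ and letters $t_1<t_2$ above it, this gives
$$\phi(x\gamma t_1)=\phi(t_2\gamma t_1)=\phi(t_2\gamma z).$$
So $\partial\phi=\partial'\phi$ as well. Hence $\partial\phi=0$, contrary to Lemma~\ref{le:kappa}(iv).
\end{proof}

Together with Lemma~\ref{le:peak}, this completes the proof of Theorem~\ref{th:hopf}.

\subsection{Multiplicative relations}

\begin{thm}\label{th:five}
A multiplicative Hopf relation on the symmetric groups is $\triv$, $\Pk$, $\Val$, $\Des$ or equality.
\end{thm}

\begin{proof}
By Theorem~\ref{th:hopf} we may assume $\Sigma\subseteq\E$. Then (RP) holds by Lemma~\ref{le:insert}. The decreasing permutation lies in $\E$, so reversal and complementation preserve $\sim$. In particular, $132\sim231$ if and only if $312\sim213$. Let $s_i$ denote the transposition $(i,i+1)$.

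If these equivalences fail, all classes of degree $3$ are singletons. For $m\geq 3$, the permutation $s_i\in\SG_m$ is determined by the patterns of its factors of length $3$. By (IP) it lies in $\E_m$. Hence $\E=\k[\SG]$.

Suppose that they hold. By (RP), $w\sim s_iw$ whenever $i-1$ or $i+2$ stands between $i$ and $i+1$ in $w$. We claim that $w\sim s_iw$ for every $w\in\SG_m$ in which $i$ and $i+1$ are not adjacent. This will give $\E=\Sigma$.

Choose a letter $c\in\{i-1,i+2\}$ of $w$. We may assume that it does not stand between $i$ and $i+1$ and, by reversal, that it stands to the right of both. Move the rightmost of $i,i+1$ to the end of $w$. Call the result $ua$, and write $s_i(ua)=u'a'$. Now $c$ stands between $i$ and $i+1$, so $ua\sim u'a'$. Let $X$ be the class sum of $w$. As $Xx_{m-1,1}\in\E$, \eqref{eq:right} gives $X(u'\sh a')=X(u\sh a)\ne0$. By Lemma~\ref{le:insert}, the only term of $u'\sh a'$ with the descent set of $w$ is $s_iw$. Thus $s_iw\sim w$.
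\end{proof}

\section{Coloured Hopf relations}\label{se:col}

\subsection{The algebras attached to a subgroup}

Let $G$ again be any finite group. The \emph{runs} of a word are its maximal factors of one colour; they form the rainbow decomposition of \cite{BH}. Let $(\sim_g)_{g\in G}$ be a family of relations on the symmetric groups. Its \emph{gluing} declares two words equivalent when they have the same sequence of colours and, for each $g$, their corresponding runs of colour $g$ are $\sim_g$-equivalent. This is the construction $\rho^G$ of \cite{BH}, except that the relation may vary with the colour.

For a subgroup $H\le G$ and $\rho\in\{\Des,\Pk,\Val\}$, let $\E(\rho,H)$ be the span of the class sums of the gluing that uses $\rho$ for the colours in $H$ and $\triv$ for the others. Let $\mathcal T(G)$ be the space obtained by using $\triv$ for all colours. Thus $\E(\Des,G)=\Sigma(G)$, and $\E(\Pk,G)$ is the coloured peak algebra $\IPeak(G)$.

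\begin{thm}\label{th:main}
Let $G$ be a finite group. A colour-preserving relation is multiplicative and Hopf if and only if its class sums span one of
$$
\k[\mathsf G],\qquad\mathcal T(G),\qquad\E(\Des,H),\quad\E(\Pk,H),\quad\E(\Val,H)\qquad(H\le G).
$$
There are therefore exactly $3s(G)+2$ such relations, where $s(G)$ is the number of subgroups of $G$. Moreover, $\E(\rho,H)_n$ is a right ideal of $\E(\Des,H)_n$ for all $n$.
\end{thm}

We first show that these spaces have the stated properties.

\begin{lem}\label{le:glue}
A gluing of Hopf relations is Hopf. Its algebra is generated under $*$ by its monochromatic elements.
\end{lem}

\begin{proof}
The elements of colour $g$ form a copy of the Hopf algebra of $\sim_g$. The class sums of the gluing are the $*$-products of monochromatic class sums in which neighbouring factors have different colours. They therefore span the algebra generated by these copies. An algebra generated by subcoalgebras is a subcoalgebra.
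\end{proof}

The next proof uses the splitting formula \eqref{eq:split}, which is well known \cite{gkllrt,PR,NT}. For trivial $G$, the ideal property of the peak algebra is in \cite{abn,schocker}.

\begin{prop}\label{pr:ideal}
For all $n$, the space $\E(\rho,H)_n$ is a right ideal of the algebra $\E(\Des,H)_n$, and $\mathcal T(G)_n$ is a right ideal of $\Sigma(G)_n$.
\end{prop}

\begin{proof}
Consider the elements $F$ such that
\begin{equation}\label{eq:strong}
F(u\sh v)=(\Delta F)(u\otimes v)\quad\text{for all $u,v$ without common values.}
\end{equation}
They form a subalgebra under $*$, because cutting a shuffle of $u$ and $v$ in two yields a shuffle of prefixes and a shuffle of suffixes. Each $1_m^g$ satisfies \eqref{eq:strong}, since two increasing words have exactly one increasing shuffle. The $1_m$ generate $\Sigma$ \cite{malvenuto}, so the $1_m^g$ generate $\Sigma(G)$, and \eqref{eq:strong} holds on $\Sigma(G)$. For $F\in\Sigma(G)_{p+q}$ and $Y,Y'$ of degrees $p,q$, it follows from \eqref{eq:right} that
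\begin{equation}\label{eq:split}
F(Y*Y')=\sum(F_{(1)}Y)*(F_{(2)}Y'),
\end{equation}
where $\sum F_{(1)}\otimes F_{(2)}$ is the component of $\Delta F$ in bidegree $(p,q)$.

Let $\E=\E(\rho,H)$, a Hopf subalgebra of $\Sigma(G)$. By \eqref{eq:split}, the homogeneous elements $Y$ with $\E_{\deg Y}Y\subseteq\E$ are closed under $*$. They include the one-letter words $1^g$ for $g\in G$, since $\E_1=\k G$. They include $1_m^h$ for $h\in H$, since multiplying all colours on the right by $h$ preserves runs and preserves $H$. These elements generate $\E(\Des,H)$, which contains $\E$. This proves the first assertion. The same argument applies to $\mathcal T(G)$, which is stable under every $1_m^g$.
\end{proof}

\subsection{Interaction between colours}

Let $\sim$ be a colour-preserving Hopf relation. Its restriction to the words of colour $g$ is a Hopf relation $\sim_g$ on the symmetric groups. Let $\approx$ be the gluing of the $\sim_g$. By (IP), $\sim$ refines $\approx$. A difference between the two is always visible in degree at most $3$.

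\begin{prop}\label{pr:interact}
Suppose that $\sim$ and $\approx$ differ, and let $n$ be the least degree in which they do. Let $\mathcal D$ be an $\approx$-class of degree $n$ that is not a $\sim$-class. Then its sequence of colours is $(g,h)$ or $(g,h,g)$ with $g\ne h$. It splits into the two $\sim$-classes defined by $w_1<w_n$ and $w_1>w_n$.
\end{prop}

\begin{proof}
Let $R_1,\dots,R_r$ be the sets of positions of the runs. Clearly $r\ge2$. To \emph{lower} a run is to move its values below all the others, keeping their order. This preserves the $\approx$-class, and so does raising a run. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $C\subseteq\mathcal D$ be a $\sim$-class. Obtain $u$ from $w\in\mathcal D$ by deleting the largest letter, and let $u'\approx u$. Suppose that $C$ contains every word of $\mathcal D$ obtained from $u'$ by inserting a largest letter of the deleted colour. Then $w\in C$. The same holds for smallest letters.
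\end{itemize}
Indeed, $u'\sim u$ by minimality of $n$, and we apply (SP) to the sum of $\mathcal D\setminus C$. Note that an insertion giving a word of $\mathcal D$ must place the new letter in the run from which the old one was deleted.

Consider the words $\alpha\beta\in\mathcal D$ whose first run $\alpha$ satisfies $\alpha<\beta$. The $\sim$-classes of $\alpha$ and $\beta$ are determined by $\mathcal D$, and $\alpha\beta$ is the only term of $\alpha\sh\beta$ with the right colours. By (SP), these words lie in one class $C$. Now let $w\in\mathcal D$ have its smallest letter in $R_1$. Deleting that letter and lowering the rest of $R_1$, we get $w\in C$ from $(*)$.

By symmetry, the words of $\mathcal D$ with largest letter in $R_r$ lie in one class. This class is $C$, as some word has its smallest letter in $R_1$ and its largest in $R_r$. Likewise, one class $C'$ contains all words of $\mathcal D$ with largest letter in $R_1$ or smallest letter in $R_r$.

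Let $w\in\mathcal D$ have its largest letter in $R_j$, where $1<j<r$, and delete this letter. If $R_1$ remains a run, lowering it in $(*)$ gives $w\in C$. If $R_r$ remains a run, lowering it gives $w\in C'$. Both fail only when $r=3$ and $|R_2|=1$, and then the smallest letter of $w$ is in $R_1$ or $R_r$. Thus $\mathcal D=C\cup C'$, and so $C\ne C'$.

It follows that $|R_1|=|R_r|=1$, since otherwise some word would have both extreme letters in the same end run. If $r=2$, we are done. If $r\ge3$, take $w\in\mathcal D$ with smallest letter in $R_1$ and largest letter in $R_2$. It lies in $C$, hence not in $C'$. So $R_r$ is no longer a run after the largest letter is deleted. This means that $r=3$, $|R_2|=1$, and the two end letters have the same colour. Finally, $C$ consists of the words with $w_1$ smallest or $w_3$ largest, which are those with $w_1<w_3$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

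Lemma~\ref{le:glue} and Proposition~\ref{pr:ideal} show that the listed spaces come from multiplicative Hopf relations. They are clearly distinct. Conversely, let $\sim$ be colour-preserving, multiplicative and Hopf, and let $\E^g\subseteq\k[\SG]$ be the algebra of $\sim_g$. Then $\E^g_m\E^h_m\subseteq\E^{gh}_m$ for all $m$, so Theorem~\ref{th:five} applies to $\E^\varepsilon$.

Suppose first that $\E^\varepsilon=\k[\SG]$. Let $m\ge3$ and $g\in G$. The element $1_{m-1}*1^g$ lies in $\E$, and so does its left multiple by the cycle $i\mapsto i+1\pmod m$. Their pointwise product is the single word $23\cdots m\,1^g$. These words and $\SG_m$ generate $G_m$, so $\E_m=\k G_m$. By (SP) the same holds for $m\le2$, and $\E=\k[\mathsf G]$.

From now on $\E^\varepsilon\subseteq\Sigma$. If $\E^g\supseteq\Sigma$, then $\E$ contains $1_m^g$ and its powers, including its inverse. So $\E^g\subseteq\E^\varepsilon$, and $\E^g=\E^\varepsilon=\Sigma$. By Theorem~\ref{th:hopf}, each $\sim_g$ is thus one of $\triv$, $\Pk$, $\Val$, $\Des$.

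These four relations are distinguished by which of $p=132+231$ and $q=213+312$ belong to their algebras. In $\k\SG_3$ we have
$$p^2=pq=e_3-p,\qquad q^2=qp=e_3-q.$$
Let $H$ be the set of $g$ for which $\sim_g$ is not $\triv$. If $h\in H$, then $\E^{gh}$ contains whichever of $p,q$ lie in $\E^g$. So $H$ is either empty or a subgroup, and $\sim_g$ is the same relation for all $g\in H$. Hence the algebra of $\approx$ is $\mathcal T(G)$ or some $\E(\rho,H)$. It remains to exclude the two cases of Proposition~\ref{pr:interact}.

If the colours are $(g,h)$, then $F=1^g2^h*1^h$ lies in $\E$. So does
$$F\,\big(1^{g^{-1}}*1^{h^{-1}}*1^{h^{-1}}\big).$$
Its value on $w\in\SG_3$, with all colours equal to $\varepsilon$, is $F(w_1^g\sh w_2^h\sh w_3^h)=3-w_1$. This separates $132$ from $231$, contrary to $\E^\varepsilon\subseteq\Sigma$.

If the colours are $(g,h,g)$, let $F\in\E$ be the sum of the words with these colours and with $w_1<w_3$. Then $F(1^g2^g\sh3^h)=1$ and $F(2^g1^g\sh3^h)=0$. By (SP), $\sim_g$ separates $12$ from $21$. So $\E^g=\E^\varepsilon=\Sigma$, and $1_2\in\E$. The element $F\,(1_2*1^{g^{-1}h})$ of $\E$ takes at $x^gy^hz^h$ the value $F(x^gy^h\sh z^g)$. This is $1$ if $x<z$ and $0$ otherwise. It therefore separates $1^g2^h3^h$ from $3^g1^h2^h$, although these words are $\approx$-equivalent. Thus a class with colours $(g,h,h)$ splits in the least degree $n=3$. This contradicts Proposition~\ref{pr:interact}. \qed

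\begin{rem}
All the relations of Theorem~\ref{th:main} have left-connected classes, that is, classes connected by exchanges of values that keep the colours in place. Indeed, exchanges between different runs bring any word to a form in which each run occupies an interval of values, and the runs can then be treated separately. So the theorem also classifies the multiplicative Hopf relations among the graded connected relations of \cite{BH}.

We do not treat relations that identify different colours. Any partition of $G$ whose class sums span a subalgebra of $\k G$ gives a multiplicative Hopf relation, by recording only the classes of the successive colours. A classification in that generality would therefore include a classification of the Schur rings over $G$.
\end{rem}

\section{Applications}\label{se:appl}

\subsection{Bicompatible statistics}

Following Tang \cite{tang}, call a relation \emph{bicompatible} if it satisfies (IP), and satisfies (SP) for all pairs of words without common values, that is, without the hypotheses $u<v$ and $u'<v'$. The first condition is his substring compatibility. The second is shuffle compatibility \cite{GZ}; see \cite{cmr} for coloured permutations. Shuffle compatibility alone does not force a statistic to depend only on the descent set \cite{oguz}.

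\begin{thm}\label{th:tang}
For a colour-preserving relation, the following are equivalent:
\begin{enumerate}
\item[(i)] it is bicompatible;
\item[(ii)] its class sums span a Hopf subalgebra of $\Sigma(G)$;
\item[(iii)] it is the gluing of a family of relations chosen from $\triv$, $\Pk$, $\Val$, $\Des$.
\end{enumerate}
There are thus $4^{|G|}$ such relations. In particular, Tang's conjecture holds: up to equivalence, the only non-trivial bicompatible permutation statistics are the descent set, the peak set and the valley set.
\end{thm}

\begin{proof}
Lemma~\ref{le:glue} shows that (iii) implies (ii), and \eqref{eq:strong} shows that (ii) implies (i).

Assume (i), and suppose that $\sim_g$ refines $\Des$. We check by induction on the length that $\sim_g$ equals $\Des$; this case is also covered by \cite{tang}. If $ua$ and $u'a'$ have the same descent set, then $u\sim_gu'$. The class sum $X$ of $ua$ therefore satisfies $X(u'\sh a')=X(u\sh a)\ne0$. Lemma~\ref{le:insert} gives $u'a'\sim_gua$. By Theorem~\ref{th:hopf}, each $\sim_g$ is now one of the four relations in (iii).

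Let $g\ne h$. Comparing $1^g\sh2^h$ with $2^g\sh1^h$ gives $1^g2^h\sim2^g1^h$. Comparing $1^g2^h\sh3^g$ with $3^g2^h\sh1^g$ then gives $1^g2^h3^g\sim3^g2^h1^g$. By Proposition~\ref{pr:interact}, $\sim$ is the gluing of the $\sim_g$.
\end{proof}

\subsection{The restriction property}

Bergeron and Hohlweg showed that (IP) and (RP) together are sufficient for a relation to be Hopf \cite[\S\S3.2--3.3]{BH}. Theorem~\ref{th:hopf} and Lemma~\ref{le:insert} give the converse on the symmetric groups.

\begin{cor}
A relation on the symmetric groups is Hopf if and only if it satisfies \textup{(IP)} and \textup{(RP)}, or it is $\Pk$ or $\Val$.
\end{cor}

\begin{rem}
The two exceptions are needed. The words $23$ and $32$ have the same peak set but $123$ and $132$ do not, so $\Pk$ fails (RP), and so does its complement $\Val$. The property (RP) is asserted for peaks in \cite[\S3.3]{BH}, but we have not used that assertion. The conclusion drawn from it there, that $\IPeak(G)$ is a Hopf subalgebra, holds by Lemma~\ref{le:glue}.
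\end{rem}

\end{document}
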